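# The fundamental theorem of algebraic K-theory without strong grading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hüttemann proved a Bass–Heller–Swan theorem for strongly $\mathbb Z$-graded rings. We extend it, with the same Nil terms, to rings that are only assumed to be generated in degrees $-1,0,1$. Every finitely generated $\mathbb Z$-graded ring is of this kind after passing to a matrix ring. The formula holds for all truncating invariants. For $K$-theory we determine the optimal range in which it holds, in terms of Tor groups between components of equal sign. The range is infinite for generalized Weyl algebras and, after passing to a matrix ring, for finitely generated smooth algebras. The method also shows that Farrell's non-finiteness theorem for Nil groups fails for automorphisms of infinite order.

## 1. Results

Rings are unital and modules are right modules. A *localizing invariant* is a functor $E$ from small idempotent complete $\mathbb Z$-linear stable $\infty$-categories to spectra that takes exact sequences to cofibre sequences. It need not preserve filtered colimits. Examples are nonconnective $K$-theory $K$, and $THH$ and $TC$. We call $E$ *truncating* if $E(A)\simeq E(H_0A)$ for all connective dg rings $A$.

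A complex or spectrum is *$c$-connective* if its homology or homotopy vanishes below $c$; thus "$\infty$-connective" means zero. "Degree" refers to the internal grading.

For a $\mathbb Z$-graded ring $R$ put
$$NE^+=\operatorname{fib}\big(E(R_{\ge0})\to E(R_0)\big),\qquad NE^-=\operatorname{fib}\big(E(R_{\le0})\to E(R_0)\big).$$

### Previous results

For strongly graded $R$ and $q>0$, Hüttemann [Hü] constructed exact sequences
$$0\to NK_q^-\oplus\operatorname{coker}(\mathrm{sd}_q)\oplus NK_q^+\to K_q(R)\to\ker(\mathrm{sd}_{q-1})\to0, \tag{1}$$
and a variant for $q=0$. Here $\mathrm{sd}=1-(-\otimes_{R_0}R_{-1})$ acts on $K(R_0)$.

Lück–Steimle [LS] proved a twisted fundamental theorem for additive categories. Kirstein–Kremer [KK] proved one for every localizing invariant of the mapping torus of an endofunctor of a stable category. These results apply to the category of all perfect graded modules over any graded ring; see Proposition 1 below. The resulting terms are invariants of categories with infinitely many generators. Strong grading is what identifies them, through Dade's theorem, with invariants of the rings $R_0$, $R_{\ge0}$ and $R_{\le0}$.

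Related formulas are known for particular constructions:

- tensor algebras [Wa, LT2] and localized tensor algebras [KK];
- generalized Laurent extensions, under purity and freeness or flatness assumptions [Wa, Vo];
- Leavitt path algebras and corner skew Laurent rings [ABC];
- Cuntz–Pimsner rings, for homotopy $K$-theory [Le].

For $C^*$-algebras generated in degrees $-1,0,1$ there is Exel's exact sequence [Ex].

### The main theorem

Let $c(R)\in\{0,1,\dots,\infty\}$ be the largest $c$ such that the cone of
$$R_m\otimes^L_{R_0}R_n\longrightarrow R_{m+n} \tag{2}$$
is $c$-connective for all $m,n$ **of the same sign**. Nothing is required of $R_1R_{-1}$ or $R_{-1}R_1$.

- We have $c(R)\ge1$ if and only if $R$ is generated by $R_{-1},R_0,R_1$. (The "if" part is the case $d=1$ of Theorem B(a).)
- We have $c(R)=\infty$ if $R_{\ge0}$ and $R_{\le0}$ are the tensor algebras of $R_1$ and $R_{-1}$, and each of these bimodules is flat on one side. This includes all strongly graded rings.

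In §2 we construct a map of dg rings
$$R_0\to Q=\operatorname{cone}(R_{-1}\otimes^L_{R_0}R_1\to R_0).$$
Writing $E(R_0,Q)=\operatorname{fib}(E(R_0)\to E(Q))$, we also construct a shift difference map $\mathrm{sd}\colon E(R_0,Q)\to E(R_0)$ and a natural map
$$\Phi_E\colon\ NE^-\oplus\operatorname{cofib}(\mathrm{sd})\oplus NE^+\longrightarrow E(R).$$
On $NE^\pm$ and on $E(R_0)$, the map $\Phi_E$ is induced by the inclusions of subrings. If $R$ is strongly graded, then $Q=0$ and $\mathrm{sd}$ is Hüttemann's map.

**Theorem A.** *Let $R$ be a $\mathbb Z$-graded ring generated in degrees $-1,0,1$, and let $c=c(R)$.*

*(a) If $c=\infty$, then $\Phi_E$ is an equivalence for every localizing invariant $E$.*

*(b) For any $c$, the map $\Phi_E$ is an equivalence for every truncating invariant $E$. Consequently the cyclotomic trace gives $\operatorname{cofib}\Phi_K\simeq\operatorname{cofib}\Phi_{TC}$.*

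*(c) The cofibre of $\Phi_K$ is $(c+2)$-connective. Hence there is an exact sequence (1) for every integer $q\le c$, and $\pi_{c+1}\Phi_K$ is surjective. In particular (1) always holds for $q\le1$.*

*(d) These bounds are optimal. For each finite $c\ge1$ there are finite-dimensional graded $\mathbb Q$-algebras $B$ and $\bar B$ with $c(B)=c(\bar B)=c$ such that $\pi_{c+1}\Phi_K$ is not injective for $B$, and $\pi_{c+2}\Phi_K$ is not surjective for $\bar B$.*

The generation hypothesis cannot simply be dropped. For a field $k$ and $R=k[t^{\pm1}]$ with $\deg t=2$, the source of $\Phi_K$ is $K(k)$ and the target is $K(k)\oplus\Sigma K(k)$.

It can, however, be arranged by a Morita equivalence. Let $R^{(d)}$ be the matrix ring $M_d(R)$, graded so that a matrix of degree $n$ has its $(i,j)$ entry in $R_{n+j-i}$. Then $E(R^{(d)})\simeq E(R)$.

**Theorem B.** *(a) If $R$ is generated in degrees $[-d,d]$, then $c(R^{(d)})\ge1$.*

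*(b) Let $R$ be a finitely generated, homologically smooth, $\mathbb Z$-graded algebra over a field $k$. Then for $d\gg0$ we have $c\big((A\otimes_kR)^{(d)}\big)=\infty$ for every $k$-algebra $A$, placed in degree $0$.*

*(c) For every $\mathbb Z$-graded ring $R$, the spectrum $K(R)$ is the colimit over $d$ of the sources of the maps $\Phi_K$ for $R^{(d)}$.*

As a sample application (§7), for any ring $A$ and any central non-zero-divisor $a$ we obtain
$$K_q\big(A[x,y]/(xy-a)\big)\cong K_q(A)\oplus K_{q-1}(A,aA)\oplus NK_q(A)\oplus NK_q(A)\qquad(q\in\mathbb Z). \tag{3}$$
The classical fundamental theorem is the case $a=1$. With $\deg x=1=-\deg y$, this ring is strongly graded only when $a$ is a unit.

Finally, we ask which groups occur as Nil terms. For a skew Laurent ring $A[t^{\pm1};\alpha]$ with $\alpha$ of finite order, the groups $NK_q^\pm$ are zero or not finitely generated. This is due to Farrell [Fa] for $\alpha=\mathrm{id}$ and $q\le 1$, and to Lafont–Prassidis–Wang [LPW] in general, following work of Prasolov, Grunewald and Ramos.

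**Theorem C.** *For any abelian groups $G^+$ and $G^-$ there is a skew Laurent ring $A[t^{\pm1};\alpha]$ with $NK_1^+\cong G^+$ and $NK_1^-\cong G^-$. In particular, a Farrell Nil group can be finite and non-zero.*

The proof of Theorem A attaches a Bass–Heller–Swan expression $W_J$ to each interval $J\subseteq\mathbb Z$. The known theorem says that $W_{\mathbb Z}\simeq E(R)$, while the source of $\Phi_E$ is $W_{\{0\}}$. We show that both half-lines also compute $E(R)$, for every graded ring. We then estimate the failure of excision for their intersection $\{0\}$.

## 2. Construction of the map

Quotient categories are understood to be idempotent completed. We use the following standard facts.

**(F1)** A localizing invariant is additive on cofibre sequences of exact functors, and it splits semiorthogonal decompositions. The functor $K$ preserves filtered colimits [BGT].

**(F2)** A localization of a compactly generated stable category, whose kernel is generated by compact objects, gives an exact sequence on compact objects [Ne]. Suppose the kernel is generated by a preadditive category $\mathfrak a$ of finitely generated projective modules. Then the colocalization onto the kernel is
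$$LX=\operatorname{map}(-,X)|_{\mathfrak a}\otimes^L_{\mathfrak a}(-)\longrightarrow X,$$
and the mapping complex from $Y$ to $X$ in the quotient is $\operatorname{map}(Y,\operatorname{cofib}(LX\to X))$ [Dr].

**(F3)** (Waldhausen; see [LT1, Lemma 2.4].) If a map $f$ of connective dg rings has $r$-connective fibre, where $r\ge1$, then $K(f)$ has $(r+1)$-connective fibre.

**(F4)** Homotopy $K$-theory $KH$ and $\operatorname{fib}(K\to TC)$ are truncating [LT1, §3]. The second statement is the Dundas–Goodwillie–McCarthy theorem.

For a graded ring $T$, let $D(T)$ be the derived $\infty$-category of graded modules. Define the shift $\varphi$ by $(\varphi X)_j=X_{j-1}$, and put $P_i=\varphi^iT$. Then
$$\operatorname{map}(P_j,X)=X_j,\qquad \operatorname{Hom}(P_j,P_i)=T_{j-i}.$$
For a nonempty interval $J\subseteq\mathbb Z$, let $\mathcal C_J(T)$ be the thick subcategory generated by the $P_i$ with $i\in J$. Such "window" subcategories are familiar from geometric invariant theory [HL]. Let $L_J$ be the corresponding colocalization from (F2). It preserves connectivity. We abbreviate the subscript $\{0\}$ to $0$, so that $\mathcal C_0(T)=\operatorname{Perf}(T_0)$ and $L_0X=X_0\otimes^L_{T_0}T$.

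Fix $R$ and $E$. Let $u$ be a central variable of degree $-1$, and put
$$S^+=R[u],\qquad S^-=R[u^{-1}].$$
Setting $u=1$ identifies $S^+_n$ with $R_{\ge n}$, and $S^-_n$ with $R_{\le n}$. Base change along the inclusions $R\to S^\pm$ and the augmentations $u^{\pm1}\mapsto0$ gives functors
$$j^\pm\colon\mathcal C_J(R)\to\mathcal C_J(S^\pm),\qquad p^\pm\colon\mathcal C_J(S^\pm)\to\mathcal C_J(R),\qquad p^\pm j^\pm\simeq\mathrm{id}.$$
Define, functorially in $J$,
$$\begin{aligned}
N_J^\pm&=\operatorname{fib}\big(p^\pm\colon E\mathcal C_J(S^\pm)\to E\mathcal C_J(R)\big),\\
H_J&=\operatorname{cofib}\big(\mathrm{incl}-\varphi\colon E\mathcal C_J(R)\to E\mathcal C_{J\cup(J+1)}(R)\big),\\
W_J&=N_J^-\oplus H_J\oplus N_J^+.
\end{aligned}$$

Let $U\colon\mathcal C_{\mathbb Z}(R)\to\operatorname{Perf}(R)$ forget the grading. The identification $U\varphi=U$ gives a map $H_J\to E(R)$. Setting $u=1$ gives functors $U^\pm\colon\mathcal C_{\mathbb Z}(S^\pm)\to\operatorname{Perf}(R)$ with $U^\pm j^\pm=U$, and hence maps $N_J^\pm\to E(R)$. Together these give compatible maps $W_J\to E(R)$, natural in $R$ and $E$. We define
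$$\Phi_E\colon W_0\to E(R)$$
to be the map for $J=\{0\}$.

We now identify $W_0$ with the source described in §1. Clearly $N_0^\pm=NE^\pm$. Next,
$$\mathcal C_{[0,1]}(R)=\operatorname{Perf}(\Lambda),\qquad \Lambda=\begin{pmatrix}R_0&R_1\\R_{-1}&R_0\end{pmatrix}.$$
So the middle summand of $W_0$ is the cofibre of $\iota_0-\iota_1\colon E(R_0)\to E(\Lambda)$, where $\iota_i=-\otimes_{R_0}P_i$.

Let $Q$ be the endomorphism dg ring of the generator $P_1$ of $\mathcal C_{[0,1]}(R)/\mathcal C_0(R)$. By (F2), its underlying complex is the cone of $R_{-1}\otimes^L_{R_0}R_1\to R_0$. Define $\mathrm{sd}$ by the map of fibre sequences
$$\begin{array}{ccccc}
E(R_0,Q)&\longrightarrow&E(R_0)&\longrightarrow&E(Q)\\
\downarrow{\scriptstyle\mathrm{sd}}&&\downarrow{\scriptstyle\iota_0-\iota_1}&&\downarrow{\scriptstyle-1}\\
E(R_0)&\xrightarrow{\ \iota_0\ }&E(\Lambda)&\longrightarrow&E(Q).
\end{array}$$
The left square is a pushout, so $\operatorname{cofib}(\mathrm{sd})\simeq\operatorname{cofib}(\iota_0-\iota_1)$, as required.

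If $R$ is strongly graded, then $Q=0$ and $P_1\cong R_{-1}\otimes_{R_0}P_0$. Hence $\mathrm{sd}=1-(-\otimes_{R_0}R_{-1})$.

## 3. The line and the half-lines

In this section $R$ is an arbitrary graded ring. The first proposition is a case of [KK], and of [LS] for $E=K$. Since we need it for our specific map, we include the usual projective line argument, which goes back to Quillen [Gr].

**Proposition 1.** *The map $W_{\mathbb Z}\to E(R)$ is an equivalence.*

*Proof.* Write $\mathcal C=\mathcal C_{\mathbb Z}(R)$ and $S=R[u^{\pm1}]$. Setting $u=1$ identifies $D(S)$ with the derived category of ungraded $R$-modules. Let
$$\mathcal D=D(S^+)\times_{D(S)}D(S^-),$$
with objects $M=(M^+\to M^0\leftarrow M^-)$. For $X\in\mathcal C$ put
$$\mathcal O_{a,b}X=\big(u^aX[u]\to X[u^{\pm1}]\leftarrow u^bX[u^{-1}]\big).$$
Then $\mathcal O_{a-1,b-1}X\simeq\mathcal O_{a,b}\varphi X$, and
$$\operatorname{map}(\mathcal O_{0,-n}P_i,M)=\operatorname{fib}\big(M_i^+\oplus M_{i+n}^-\xrightarrow{(1,-u^n)}M_i^0\big). \tag{4}$$
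By (4), the functors $\mathcal O_{0,0}$ and $\mathcal O_{0,-1}$ are fully faithful and take values in compact objects, and $\operatorname{map}(\mathcal O_{0,0}X,\mathcal O_{0,-1}Y)=0$.

Their images generate $\mathcal D$. Indeed, suppose $M$ is right orthogonal to both. The cofibre sequences
$$\mathcal O_{1,-n-1}\to\mathcal O_{0,-n-1}\oplus\mathcal O_{1,-n}\to\mathcal O_{0,-n}$$
show inductively that (4) vanishes for all $i$ and all $n\ge0$. The colimit of (4) over $n$ is $M_i^+$. So $M^+=0$, hence $M^0=0$, and then (4) gives $M^-=0$. By (F1) we obtain
$$(\mathcal O_{0,0},\mathcal O_{0,-1})\colon E\mathcal C\oplus E\mathcal C\xrightarrow{\ \simeq\ }E(\mathcal D^\omega).$$

The localizations $\mathcal D\to D(S^+)$ and $D(S^-)\to D(S)$ have the same kernel. It is generated by the cofibres of $\mathcal O_{0,-1}P_i\to\mathcal O_{0,0}P_i$, which are compact in both categories. By (F2), $E(R)$ is therefore the pushout of
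$$E\mathcal C_{\mathbb Z}(S^+)\xleftarrow{(j^+,\,j^+)}E\mathcal C\oplus E\mathcal C\xrightarrow{(j^-,\,j^-\varphi)}E\mathcal C_{\mathbb Z}(S^-).$$
The maps to $E(R)$ are $U^\pm$. The commuting homotopy is the identity of $U$ on the first summand, and the identification $U=U\varphi$ on the second.

Now split $E\mathcal C_{\mathbb Z}(S^\pm)=E\mathcal C\oplus N_{\mathbb Z}^\pm$ and cancel the first summand of the middle term. What remains is $N_{\mathbb Z}^-\oplus\operatorname{cofib}(1-\varphi)\oplus N_{\mathbb Z}^+$, with the map defined in §2. ∎

**Proposition 2.** *If $J=[0,\infty)$ or $J=(-\infty,0]$, then $H_J\to H_{\mathbb Z}$ and $N_J^\pm\to N_{\mathbb Z}^\pm$ are equivalences.*

*Proof.* Put $\tau=\varphi$ in the first case and $\tau=\varphi^{-1}$ in the second. For any graded ring $T$, the functor $\tau$ preserves $\mathcal C_J(T)$. It therefore acts on
$$\mathcal Q(T)=\mathcal C_{\mathbb Z}(T)/\mathcal C_J(T).$$
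Each object of $\mathcal Q(T)$ is built from finitely many $P_i$, so it is killed by a power of $\tau$. Thus $\psi=\bigoplus_{n\ge0}\tau^n$ is an objectwise finite sum, and it defines an exact endofunctor of $\mathcal Q(T)$. Since $\psi\simeq\mathrm{id}\oplus\tau\psi\simeq\mathrm{id}\oplus\psi\tau$, we conclude that
$$1-\tau\ \text{ is invertible on }E\mathcal Q(T). \tag{5}$$

For $J=[0,\infty)$, the cofibre of $H_J\to H_{\mathbb Z}$ is the cofibre of $1-\tau$ on $E\mathcal Q(R)$. For $J=(-\infty,0]$, it is the cofibre of $\tau-1$ followed by the equivalence induced by $\varphi\colon\mathcal Q(R)\simeq\mathcal C_{\mathbb Z}(R)/\mathcal C_{J+1}(R)$. Both vanish by (5).

Now let $T=S^\pm$, and write $j=j^\pm$ and $p=p^\pm$. Multiplication by the variable $u^{\pm1}$ is a natural transformation between $\mathrm{id}$ and $\tau$ on $\mathcal C_{\mathbb Z}(T)$, in one direction or the other. Let $G$ be its cofibre. Then $G$ preserves $\mathcal C_J(T)$. By (F1) it acts on $E\mathcal Q(T)$ as $\pm(1-\tau)$, which is invertible.

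Up to a shift of the grading, $G$ is $p$ followed by restriction along the augmentation $T\to R$. Since $pj\simeq\mathrm{id}$, it follows that $Gjp\simeq G$. Cancelling $G$ gives $jp\simeq\mathrm{id}$ on $E\mathcal Q(T)$. So $p\colon E\mathcal Q(T)\to E\mathcal Q(R)$ is an equivalence. Its fibre is the cofibre of $N_J^\pm\to N_{\mathbb Z}^\pm$. ∎

Write $\operatorname{tcof}$ for the total cofibre of a square. The two propositions give, for every graded ring,
$$\Sigma\operatorname{cofib}(\Phi_E)\ \simeq\ \operatorname{tcof}\left(\begin{array}{ccc}W_0&\to&W_{[0,\infty)}\\\downarrow&&\downarrow\\W_{(-\infty,0]}&\to&W_{\mathbb Z}\end{array}\right). \tag{6}$$

## 4. Excision, and the proof of Theorem A(a)–(c)

For a graded ring $T$, define $c^+(T)$ like $c(T)$, but using only $m,n\ge0$ in (2). Define $c^-(T)$ using only $m,n\le0$. Put
$$r(T)=c^+(T)+c^-(T).$$
For $b\in\{1,\infty\}$ consider the functor
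$$F_b\colon\ \mathcal C_{[0,b]}(T)/\mathcal C_0(T)\longrightarrow\mathcal C_{(-\infty,b]}(T)/\mathcal C_{(-\infty,0]}(T).$$
Both categories are generated by the $P_i$ for integers $0\le i\le b$.

**Lemma 3.** *In both categories, the mapping complexes between these generators are connective. The maps between them induced by $F_b$ have $r(T)$-connective fibres.*

*Proof.* Connectivity follows from (F2). Fix $i,j\ge0$, and put $J=(-\infty,0]$ and $Z=\operatorname{cofib}(L_0P_i\to P_i)$. Since $L_JL_0\simeq L_0$, the map induced by $F_b$ on $\operatorname{map}(P_j,P_i)$ is
$$Z_j\to\operatorname{cofib}(L_JZ\to Z)_j.$$
Its fibre is
$$(L_JZ)_j=Z|_J\otimes^L_{\mathfrak a}Y.$$
Here $\mathfrak a$ is the preadditive category with objects $P_k$ for $k\le0$. The right module $Z|_J$ is $k\mapsto Z_k$, and the left module $Y$ is $k\mapsto(P_k)_j=T_{j-k}$.

For $k\le0$, the complex
$$Z_k=\operatorname{cone}(T_{-i}\otimes^L_{T_0}T_k\to T_{k-i})$$
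is $c^-(T)$-connective. Moreover $Z_0=0$.

Let $Y'$ be the left $\mathfrak a$-module induced from the $T_0$-module $T_j$ at the object $P_0$. Thus $Y'(k)=T_{-k}\otimes^L_{T_0}T_j$. The multiplication map $Y'\to Y$ has $c^+(T)$-connective cofibre, and
$$Z|_J\otimes^L_{\mathfrak a}Y'\simeq Z_0\otimes^L_{T_0}T_j=0.$$
Therefore $(L_JZ)_j\simeq Z|_J\otimes^L_{\mathfrak a}\operatorname{cofib}(Y'\to Y)$. This is $(c^-(T)+c^+(T))$-connective. ∎

**Lemma 4.** *Suppose $r=r(T)\ge1$, and put $\Delta_b(T)=\operatorname{cofib}E(F_b)$. Then $\Delta_b(T)=0$ if $r=\infty$ or if $E$ is truncating. For $E=K$, the spectrum $\Delta_b(T)$ is $(r+2)$-connective.*

*Proof.* If $r=\infty$, then $F_b$ is an equivalence by Lemma 3.

In general, restrict $F_b$ to the thick subcategories generated by finitely many of the generators. By Lemma 3, the restriction is base change along a map of connective dg rings with $r$-connective fibre. Applying (F3) and passing to the filtered colimit proves the claim for $K$.

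For truncating $E$ we use a swindle, as in [ES]. Let $\mathcal A$ be the source or the target of $F_b$. List its generators as $Y_1,Y_2,\dots$, each repeated infinitely often. Let $\mathcal A'\subseteq\operatorname{Ind}(\mathcal A)$ be the thick subcategory generated by $X=\bigoplus_sY_s$. It contains $\mathcal A$ and is preserved by $Y\mapsto\bigoplus_{\mathbb N}Y$, so $E(\mathcal A')=0$. Hence $E(\mathcal A)\simeq\Omega E(\Gamma)$, compatibly with $F_b$, where $\Gamma=\operatorname{End}_{\mathcal A'/\mathcal A}(X)$.

The finite partial sums are cofinal among objects of $\mathcal A$ over $X$. Therefore
$$\Gamma\simeq\operatorname*{colim}_n\ \prod_s\ \bigoplus_{t\ge n}\operatorname{map}_{\mathcal A}(Y_s,Y_t).$$
By Lemma 3, the two dg rings $\Gamma$ are connective, and the map between them has $1$-connective fibre. It is thus an isomorphism on zeroth homology, so $E$ inverts it. ∎

**Lemma 5.** *If $c=c(R)\ge1$, then $r(R)$, $r(S^+)$ and $r(S^-)$ are all at least $c+1$.*

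*Proof.* First, $r(R)\ge2c\ge c+1$. By symmetry it remains to treat $S^+$.

For $m,n\ge0$ consider
$$R_m\otimes^L_{R_0}R_{\ge n}\xrightarrow{\ f\ }R_{\ge m}\otimes^L_{R_{\ge0}}R_{\ge n}\xrightarrow{\ g\ }R_{\ge m+n}.$$
The composite $gf$ is a direct sum of maps (2), so its cone is $c$-connective. The same holds for the map of right $R_{\ge0}$-modules $R_m\otimes^L_{R_0}R_{\ge0}\to R_{\ge m}$. Tensoring that map with $R_{\ge n}$ gives $f$, so the cone of $f$ is $c$-connective too. Hence so is
$$\operatorname{cone}(g)=\operatorname{cofib}\big(\operatorname{cone}(f)\to\operatorname{cone}(gf)\big).$$
This shows $c^+(S^+)\ge c$.

Next, $R_{\ge-m}R_{\ge-n}=R_{\ge-m-n}$ for $m,n\ge0$. Indeed, the product contains $R_{\ge-m}$. For $-m-n\le k<-m$ it also contains $R_{-m}R_{k+m}$, which equals $R_k$ because $c\ge1$. Thus $c^-(S^+)\ge1$. ∎

*Proof of Theorem A(a)–(c).* The square in (6) is the direct sum of the squares for $N^-$, $H$ and $N^+$.

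The total cofibre for $N^\pm$ is a retract of $\Delta_\infty(S^\pm)$. The total cofibre for $H$ is the cofibre of a map $\Delta_\infty(R)\to\Delta'$, where
$$\Delta'=\operatorname{tcof}\left(\begin{array}{ccc}E\mathcal C_{[0,1]}(R)&\to&E\mathcal C_{[0,\infty)}(R)\\\downarrow&&\downarrow\\E\mathcal C_{(-\infty,1]}(R)&\to&E\mathcal C_{\mathbb Z}(R)\end{array}\right).$$
Pasting squares gives $\Delta'\simeq\operatorname{cofib}(\Delta_1(R)\to\Delta_\infty(R))$.

If $c=\infty$ or $E$ is truncating, all these spectra vanish by Lemmas 4 and 5. Then $\Phi_E$ is an equivalence by (6). Taking $E=\operatorname{fib}(K\to TC)$ gives the last assertion of (b).

For $E=K$, the same lemmas show that all these spectra are $(c+3)$-connective. By (6), $\operatorname{cofib}\Phi_K$ is $(c+2)$-connective. So $\pi_q\Phi_K$ is bijective for $q\le c$ and surjective for $q=c+1$. The long exact sequence of $\operatorname{cofib}(\mathrm{sd})$ now gives (1). ∎

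## 5. Optimality: proof of Theorem A(d)

Let $A=\ell\oplus V$ be the path algebra over $\mathbb Q$ of a finite quiver, modulo all paths of length two. Here $\ell$ is spanned by the vertices and $V$ by the arrows. Goodwillie's theorem for nilpotent ideals in $\mathbb Q$-algebras [Go] gives $K_n(A,V)\cong HC_{n-1}(A,V)$.

The right side is computed by the reduced Connes complex relative to the separable algebra $\ell$. Its differential is zero because $V^2=0$. So, for $n\ge1$, the group $K_n(A,V)$ is the space of coinvariants of signed rotation on the span of the closed paths of length $n$. We use two consequences.

- If the quiver has no oriented cycle, then $K(A)\simeq K(\ell)$.
- If it has exactly one simple oriented cycle, of length $n$, then $K_n(A,V)\cong\mathbb Q$, since rotation acts freely on the closed paths of length $n$.

Fix $c\ge1$. Take an oriented cycle with $c+2$ vertices and consecutive arrows
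$$x,\ z_1,\dots,z_{c-1},\ x',\ y,\qquad \deg x=\deg x'=1,\quad\deg z_i=0,\quad\deg y=-1.$$
Paths are composed from left to right. Let $B$ be the path algebra modulo all paths of length two except $w=x'y$. Let $\bar B=B/(w)$.

**The value of $c$.** Let $R$ be $B$ or $\bar B$. Then $R_1=\langle x,x'\rangle$, $R_{-1}=\langle y\rangle$, and $R_n=0$ for $|n|\ge2$. Also $R_0=\ell\oplus V_0$, where $V_0$ is spanned by the $z_i$ and, for $B$, by $w$. The ideal $V_0$ annihilates $V_0$ and $R_{\pm1}$ on both sides. The normalized bar complex over $\ell$ therefore gives
$$\operatorname{Tor}_i^{R_0}(R_{\pm1},R_{\pm1})=R_{\pm1}\otimes_\ell V_0^{\otimes_\ell i}\otimes_\ell R_{\pm1}.$$
For the minus sign this always vanishes. For the plus sign the first non-zero tensor is $x\otimes z_1\otimes\dots\otimes z_{c-1}\otimes x'$, at $i=c-1$. Since $R_2=0$, we get $c(R)=c$.

**Failure of surjectivity.** Let $R=\bar B$. The rings $R_0$, $R_{\ge0}$, $R_{\le0}$ and $\Lambda$ have radical square zero, and their quivers have no oriented cycle. For $\Lambda$, such a cycle would give a nontrivial closed path of total degree $0$ in the original quiver, whereas each circuit has degree $1$.

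Hence the inclusion $\ell\to\bar B$ induces an equivalence on $W_0$. As $\Phi_K$ is an equivalence for $\ell$, naturality identifies $\Phi_K$ for $\bar B$ with $K(\ell)\to K(\bar B)$. This map has cokernel $\mathbb Q$ on $\pi_{c+2}$.

**Failure of injectivity.** The ring $B_{\ge0}$ has radical square zero. Its quiver has exactly one simple cycle, $xz_1\cdots z_{c-1}w$, of length $c+1$. The quiver of $B_0$ has none. So $NK_{c+1}^+\cong\mathbb Q$.

Let $e$ be the vertex between $x'$ and $y$. Then $eBe=\mathbb Q$, and multiplication gives an isomorphism
$$Be\otimes_{\mathbb Q}eB\cong BeB=\langle e,x',y,w\rangle.$$
By (F2), the sequence $\operatorname{Perf}(\mathbb Q)\to\operatorname{Perf}(B)\to\operatorname{Perf}(B/BeB)$ is exact. The ring $B/BeB$ has radical square zero and its quiver has no oriented cycle. Comparing with the analogous sequence for $\ell$ shows that $K(B)\to K(\ell)$ is an equivalence.

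The map $B_{\ge0}\to\ell$ factors through $B_0$. Therefore $NK_{c+1}^+\to K_{c+1}(B)$ is zero. ∎

## 6. Proofs of Theorems B and C

### Theorem B

Let $I=[0,d-1]$ and $P=\bigoplus_{i\in I}P_i$. Then $R_n^{(d)}=\operatorname{Hom}(\varphi^nP,P)$, and multiplication is composition. Reversing the grading interchanges $c^+$ and $c^-$. So in (a) and (b) it suffices to treat $m,n\ge0$.

**(a)** Every map $P_j\to P_i$ is a sum of composites of maps $P_k\to P_{k'}$ with $|k-k'|\le d$. Suppose $j\in I+m+n$ and $i\in I$. The chain of indices in such a composite must meet $I+m$, since it cannot jump over $d$ consecutive integers. Hence $R_m^{(d)}R_n^{(d)}=R_{m+n}^{(d)}$.

**(b)** Homological smoothness means that $R$ is perfect as an $R$-bimodule over $k$. Resolve $R$ by graded free bimodules $R\otimes V_s\otimes R$. By Schanuel's lemma the $V_s$ can be chosen finite-dimensional, and some syzygy is projective. From that point on we can use one fixed free bimodule. So there is a $d$ such that $R$ is generated in degrees $[-d,d]$ and all $V_s$ lie in degrees $[-d,d]$.

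Put $L=L_{(-\infty,d-1]}$. Let $M$ be a graded module that vanishes in the degrees belonging to $I$. No generator of $R$ can cross this gap, so $M=M_{<0}\oplus M_{\ge d}$ as a module.

We have $L(M_{\ge d})=0$ by (F2). The free resolution $M_{<0}\otimes V_\bullet\otimes R$ of $M_{<0}$ has generators in degrees at most $d-1$, so $L(M_{<0})\simeq M_{<0}$. Thus $LM$ vanishes in all degrees $\ge0$.

Now let $i\le d-1$ and $X=\operatorname{cofib}(L_IP_i\to P_i)$. Then $X$ is connective, it vanishes in the degrees belonging to $I$, and $LX\simeq X$. Apply the previous paragraph to the homology modules of $X$. It shows that $L(\tau_{\le s}X)$ vanishes in degrees $\ge0$ for each Postnikov truncation $\tau_{\le s}X$. Since $L(\tau_{>s}X)$ is $(s+1)$-connective for every $s$, we get $X_j=0$ for all $j\ge0$.

The cone of (2) for $R^{(d)}$ is
$$\operatorname{map}\big(\varphi^nP,\ \operatorname{cofib}(L_I\varphi^{-m}P\to\varphi^{-m}P)\big).$$
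For $m,n\ge0$ this is a sum of such complexes $X_j$, so it is zero. Replacing $R$ by $A\otimes_kR$ tensors these cones with $A$ over $k$.

**(c)** Graded Morita equivalence identifies $W_0$ for $R^{(d)}$ with $W_{[0,d-1]}$ for $R$. For $E=K$, their colimit is $W_{[0,\infty)}$ by (F1). This is $K(R)$ by Propositions 1 and 2. ∎

### Theorem C

We prove a stronger statement.

**Proposition 6.** *For every non-negatively graded ring $R$ there is a skew Laurent ring $A[t^{\pm1};\alpha]$ with $NK^+\simeq K(R,R_{>0})$ and $NK^-\simeq0$.*

*Proof.* Take $E=K$. The rings $R$ and $S^-$ vanish in negative degrees. For $n\le0$, the component $S_n^+$ is free over $S_0^+$ on $u^{-n}$. So $c^-=\infty$ for all three rings. By Lemma 4 and Proposition 2, the maps $N_0^\pm\to N_{\mathbb Z}^\pm$ are equivalences. Thus
$$N_{\mathbb Z}^+\simeq K(R,R_{>0}),\qquad N_{\mathbb Z}^-\simeq0.$$

Let $\mathfrak A$ be the nonunital ring of finitely supported $\mathbb Z\times\mathbb Z$ matrices whose $(i,j)$ entry lies in $R_{j-i}$. Let $e_i$ be its diagonal idempotents, and let $A=\mathbb Z\oplus\mathfrak A$ be its unitalization. Define $\alpha$ by $\alpha(a)_{ij}=a_{i-1,j-1}$.

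The analogous matrix ring for $S^+$ is $\mathfrak A[t;\alpha]$, where $t$ is the infinite matrix with entry $u$ in each position $(i+1,i)$. It is an ideal of $A[t;\alpha]$ with quotient $\mathbb Z[t]$. As a right module it is $\bigoplus_ie_iA[t;\alpha]$. Moreover $e_iA[t;\alpha]e_j=S_{j-i}^+$, so these summands generate a copy of $\mathcal C_{\mathbb Z}(S^+)$.

By (F2), and the same argument for $A$, there are exact sequences
$$\begin{aligned}
\mathcal C_{\mathbb Z}(S^+)&\to\operatorname{Perf}(A[t;\alpha])\to\operatorname{Perf}(\mathbb Z[t]),\\
\mathcal C_{\mathbb Z}(R)&\to\operatorname{Perf}(A)\to\operatorname{Perf}(\mathbb Z).
\end{aligned}$$
Setting $t=0$ maps the first to the second. Since $K(\mathbb Z[t])\simeq K(\mathbb Z)$, we obtain
$$\operatorname{fib}\big(K(A[t;\alpha])\to K(A)\big)\simeq N_{\mathbb Z}^+.$$
The same argument with $t^{-1}$ and $S^-$ identifies the other Nil term with $N_{\mathbb Z}^-$. ∎

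For an abelian group $G$, take the square-zero extension $R=\mathbb Z\oplus G$ with $G$ in degree $1$. This is a split nilpotent extension of commutative rings, so $K_1(R,G)=1+G\cong G$.

Let $(A_\pm,\alpha_\pm)$ be the pairs that Proposition 6 gives for $G=G^\pm$. Then $A=A_+\times A_-$ with $\alpha=\alpha_+\times\alpha_-^{-1}$ proves Theorem C. ∎

## 7. Applications

The first application is an algebraic form of Exel's sequence [Ex]. It needs no flatness, nondegeneracy or local-unit hypothesis.

**Corollary 7.** *Let $R$ be generated in degrees $-1,0,1$. Then there is a long exact sequence*
$$\cdots\to KH_q(R_{-1}R_1)\xrightarrow{\ \mathrm{sd}\ }KH_q(R_0)\to KH_q(R)\to KH_{q-1}(R_{-1}R_1)\to\cdots.$$

*Proof.* By (F4), $KH(Q)\simeq KH(R_0/R_{-1}R_1)$. Excision [We] identifies $KH(R_0,Q)$ with $KH(R_{-1}R_1)$. The Nil terms vanish because $KH$ of a non-negatively graded ring agrees with $KH$ of its degree zero part [We]. Now apply Theorem A(b). ∎

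Let $\sigma$ be an automorphism of a ring $A$, and let $a\in A$ be central. Bavula's generalized Weyl algebra $A(\sigma,a)$ is generated over $A$ by $x$ and $y$, subject to
$$xb=\sigma(b)x,\qquad y\sigma(b)=by,\qquad yx=a,\qquad xy=\sigma(a)\qquad(b\in A).$$
We grade it by $\deg x=1$ and $\deg y=-1$. Its non-negative and non-positive parts are the skew polynomial rings $A[x;\sigma]$ and $A[y;\sigma^{-1}]$ [Ba]. Write $NE(A,\sigma^{\pm1})$ for the corresponding Nil terms.

**Corollary 8.** *If $a$ is a non-zero-divisor, then for every localizing invariant $E$,*
$$E(A(\sigma,a))\simeq\operatorname{cofib}\big(E(A,aA)\xrightarrow{\ \mathrm{sd}\ }E(A)\big)\oplus NE(A,\sigma)\oplus NE(A,\sigma^{-1}).$$
*If $\sigma=\mathrm{id}$, then $\mathrm{sd}\simeq0$. In particular (3) holds.*

*Proof.* The two halves are tensor algebras of bimodules that are free of rank one on each side, so $c=\infty$. The map $R_{-1}\otimes_AR_1\to A$ is injective with image $aA$, so $Q\simeq A/aA$. Apply Theorem A(a).

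For $\sigma=\mathrm{id}$, the assignment $x\mapsto1$, $y\mapsto a$ is a ring retraction onto $A$. So $E(A)\to\operatorname{cofib}(\mathrm{sd})$ has a left inverse, and $\mathrm{sd}$ is null. ∎

For example, let $k$ be a regular noetherian ring. Taking $A=k[z]$ and $a=z^n$ in (3) gives
$$K_*\big(k[x,y,z]/(xy-z^n)\big)\cong K_*\big(k[z]/z^n\big).$$
For $n=2$ over a field of characteristic zero, compare [CHWW, Theorem 4.3].

**Corollary 9.** *For any two-sided ideal $I$ of any ring $A$, the extended Rees algebra satisfies*
$$K_q(A[It,t^{-1}])\cong K_q(A[It])\oplus K_{q-1}(A,I)\oplus NK_q(A)$$
*for $q\le1$. If $I$ is flat as a left or right module, this holds for all $q$.*

*Proof.* The ring is generated in degrees $-1,0,1$, and $c=\infty$ if $I$ is flat on one side. We have $Q\simeq A/I$. The retraction $t\mapsto1$ shows that $\mathrm{sd}\simeq0$, as above. Apply Theorem A(c). ∎
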